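\documentclass[onecolumn,amsmath,amssymb]{revtex4-1}
\usepackage{bm}
\newcommand{\cyc}{\sum_{\rm cyc}}
\newcommand{\pr}[1]{[\![#1]\!]}
\renewcommand{\Re}{\mathop{\rm Re}}
\renewcommand{\Im}{\mathop{\rm Im}}

\begin{document}

\title{Eccentric triangular solution to the three-body problem in the parametrized post-Newtonian formalism: existence, periastron shift and linear stability}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A quasi-elliptic triangular configuration of three masses was proposed by Nakamura and Asada [arXiv:2310.14612] for the parametrized post-Newtonian (PPN) theories with parameters $\beta$ and $\gamma$. Their construction omits the time derivatives of the distortion of the triangle, and their periastron shift lacks the two-body limit. The present paper solves the full problem at the PPN order. For all positive masses and every eccentricity $0<e<1$, we prove that Lagrange's orbit continues, in a sufficiently weak field, to a locally unique solution that is periodic up to a rotation. Its distortion is obtained as a geometrically convergent Fourier series, which terminates only for equal masses or $\beta=1/4$. The periastron shift per period is
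$2\pi(M/P)[2+2\gamma-\beta-\frac34(4\beta-1)\nu_1\nu_2\nu_3/(\nu_1\nu_2+\nu_2\nu_3+\nu_3\nu_1)]$,
where $M$ is the total mass, $\nu_A$ are the mass ratios and $P$ is the semi-latus rectum. This formula is extended to planar central configurations of $N$ bodies. We also obtain the out-of-plane Floquet multipliers, which are all degenerate in Newtonian gravity. In general relativity, the solution is linearly stable in three dimensions whenever the Newtonian orbit is strongly stable in its plane.
\end{abstract}

\maketitle

\section{Introduction}

Lagrange's equilateral triangle is one of the few exact solutions of the three-body problem. It exists for any masses, and the bodies may move on circles or on similar ellipses \cite{Danby}. The linear stability of the elliptic motion has a long history \cite{Danby1964,Roberts,MeyerSchmidt,HLS}, and the Newtonian stability diagram has lately been completed \cite{WangZhou,HuWu}.

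For circular motion, the post-Newtonian (PN) triangle is well understood. It was obtained first in the restricted problem \cite{Krefetz,Maindl} and later for three finite masses \cite{Ichita,Yamada2012}. Its linear stability in general relativity (GR) was determined for perturbations in the orbital plane \cite{Yamada2015} and out of it \cite{YamadaTsuchiya}.

Tests of gravity with a pulsar in a triple system \cite{Ransom,Archibald} give a reason to go beyond GR. In the parametrized post-Newtonian (PPN) formalism, the circular triangle was found by Nakamura and Asada \cite{NA1} for the fully conservative theories that involve only the Eddington-Robertson parameters $\beta$ and $\gamma$.

The same authors then treated eccentric motion \cite{NA2}, and theirs is the closest work to the present one. They gave the distortion of the sides as a trigonometric polynomial in the true anomaly, obtained a periastron shift, and left the stability open. However, their distortion is fixed by an instantaneous balance of torques. When the shape varies on the orbital time scale, its time derivatives enter at the same order as the PPN force, so that a differential equation has to be solved. Moreover, their periastron shift does not tend to the binary value when one mass tends to zero.

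Does the eccentric triangle survive when these terms are kept, and is it stable? A difficulty is that the PPN force drives the shape periodically, and a resonance could destroy the solution. The aim of this paper is to show that no such resonance occurs for any masses or eccentricity, to construct the solution, and to examine its stability in three dimensions.

Section II introduces the variables and the equations of motion (EOM). Section III constructs the solution and derives its periastron shift. Section IV treats the linear stability, and Section V concludes. Algebraic sums are collected in two appendices. We use units with $G=c=1$. The labels $(A,B,C)$ are a permutation of $(1,2,3)$, and $\cyc$ runs over the three cyclic permutations.

\section{Variables and basic equations}

\subsection{Newtonian elliptic solution in complex form}

Let $M$ be the total mass and $\nu_A\equiv M_A/M>0$. We define
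\begin{align}
\eta\equiv\nu_1\nu_2+\nu_2\nu_3+\nu_3\nu_1,\qquad
w\equiv\nu_1\nu_2\nu_3,\qquad
\sigma\equiv\frac{w}{\eta},
\end{align}
so that $\eta\le1/3$ and $\sigma\le1/9$. Lengths are measured in units of the semi-latus rectum $P$, and time in units of $\sqrt{P^3/M}$. The PN parameter is $\epsilon\equiv M/P$.

Positions in the orbital plane are written as complex numbers $x_A$, and a bar denotes the complex conjugate. Put $\omega\equiv\exp(2\pi i/3)$ and $d_A\equiv\omega^A$. For cyclic $(A,B,C)$ we define
\begin{align}
a_C\equiv\nu_Ad_B-\nu_Bd_A,\qquad b_C\equiv\frac{\sigma\bar d_C}{\nu_C}.
\end{align}
It follows that
\begin{align}
a_A-a_B=d_C,\qquad |a_C|^2=1-\eta-\nu_C,\qquad
b_A-b_B=-\frac{\nu_C\bar a_C}{\eta}.
\label{ab}
\end{align}
Thus $a=(a_1,a_2,a_3)$ is an equilateral triangle of unit side. The opposite orientation is obtained by relabeling two masses.

The vectors $(1,1,1)$, $a$ and $b$ are orthogonal for the product $\sum_A\nu_A\bar y_A\tilde y_A$, with squared norms $1$, $\eta$ and $\sigma$. Any configuration can therefore be written as
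\begin{align}
x_A=X+za_A+\zeta b_A,\qquad
\zeta=\ell(x),\qquad \ell(y)\equiv\sum_Ad_Ay_A .
\label{decomp}
\end{align}
The variable $z$ gives the size and orientation, and $\zeta$ measures the departure from the equilateral shape. This is a complex form of the splitting used by Meyer and Schmidt \cite{MeyerSchmidt}.

Two complex mass parameters will appear,
\begin{align}
\kappa\equiv\sum_A\nu_Ad_A,\qquad \lambda\equiv\cyc\nu_A\nu_B\bar d_C .
\end{align}
Expanding the products with $\sum_Ad_A=0$, we find
\begin{align}
|\kappa|^2=1-3\eta,\qquad |\lambda|^2=\eta^2-3w,\qquad
\kappa\bar\lambda=-\lambda-\eta\bar\kappa .
\label{kl}
\end{align}
Note that $\lambda=0$ only for three equal masses.

Lagrange's solution is $\zeta=0$ and $\ddot z=-z/r^3$, where $r\equiv|z|$. In terms of the true anomaly $\theta$ and $E\equiv\exp(i\theta)$, it reads
\begin{align}
z=rE,\qquad u\equiv\frac1r=1+e\cos\theta,\qquad \dot\theta=u^2,\qquad
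\dot z=EV,\qquad V\equiv p+iu=i\Big(1+\frac eE\Big),
\label{kepler}
\end{align}
where $p\equiv e\sin\theta$. We write $v\equiv|\dot z|$, so that $v^2=1+e^2+2e\cos\theta$ on this orbit. We assume $0<e<1$.

\subsection{PPN Lagrangian and EOM}

Let $R_{AB}$ be the distance between two bodies, $\bm n_{AB}$ the unit vector from $B$ to $A$, $\bm v_A$ the velocity, and $U_A\equiv\sum_{B\ne A}\nu_B/R_{AB}$. The PPN Lagrangian is $L=L_0+\epsilon L_1$ with \cite{WillBook}
\begin{align}
L_0={}&\frac12\sum_A\nu_A(v_A^2+U_A),\notag\\
L_1={}&\sum_A\nu_A\Big[\frac{v_A^4}{8}+\Big(\gamma+\frac12\Big)v_A^2U_A-\Big(\beta-\frac12\Big)U_A^2\Big]\notag\\
&-\frac12\sum_{A<B}\frac{\nu_A\nu_B}{R_{AB}}
\big[(4\gamma+3)\,\bm v_A\cdot\bm v_B+(\bm n_{AB}\cdot\bm v_A)(\bm n_{AB}\cdot\bm v_B)\big].
\label{Lag}
\end{align}
By an exact solution we mean a solution of the Euler-Lagrange equations of $L$. For three bodies these give \cite{Will,Poisson}
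\begin{align}
\dot{\bm v}_A={}&-\sum_{B\ne A}\frac{\nu_B}{R_{AB}^2}\bm n_{AB}
+\epsilon\sum_{B\ne A}\frac{\nu_B}{R_{AB}^2}\big[S_{AB}\bm n_{AB}+D_{AB}(\bm v_A-\bm v_B)\big]\notag\\
&-\epsilon\,\frac{4\gamma+3}{2}\sum_{B\ne A}\frac{\nu_B\nu_C}{R_{AB}R_{BC}^2}\bm n_{BC}+O(\epsilon^2),
\label{EOM}
\end{align}
where
\begin{align}
S_{AB}={}&v_A^2-(\gamma+1)|\bm v_A-\bm v_B|^2+\frac32(\bm n_{AB}\cdot\bm v_B)^2
+\frac{(2\gamma+2\beta+1)\nu_A+2(\gamma+\beta)\nu_B}{R_{AB}}\notag\\
&+\nu_C\Big[\frac{2(\gamma+\beta)}{R_{AC}}+\frac{2\beta-1}{R_{BC}}
-\frac{R_{AB}\,\bm n_{AB}\cdot\bm n_{BC}}{2R_{BC}^2}\Big],\\
D_{AB}={}&2(\gamma+1)\,\bm n_{AB}\cdot(\bm v_A-\bm v_B)+\bm n_{AB}\cdot\bm v_B .
\end{align}
This is the EOM used in Refs.~\cite{NA1,NA2}. We work in the frame of zero total momentum, where $\dot X=O(\epsilon)$.

The PPN terms may be evaluated on the Newtonian orbit. The last sum in Eq.~(\ref{EOM}) then vanishes, because its two terms cancel for equal sides. The others become
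\begin{align}
S_{AB}&=2(\gamma+\beta)u-(\gamma+\eta)v^2-\nu_A(v^2-u)+\Big(2\beta-\frac34\Big)\nu_Cu
+\frac32\big[\Re(V\alpha_{AB})\big]^2,\notag\\
D_{AB}&=2(\gamma+1)p+\Re(V\alpha_{AB}),
\label{SD}
\end{align}
where
\begin{align}
\alpha_{AB}\equiv a_B(\bar a_A-\bar a_B)=-\nu_A+\omega^{\pm1}\nu_C .
\label{alpha}
\end{align}
The upper sign applies when $(A,B,C)$ is cyclic.

\section{PPN eccentric triangular solution}

\subsection{Equation for the distortion}

We look for a solution with $\zeta=\epsilon z\xi$, where $\xi$ is $2\pi$-periodic in $\theta$. Section III\,C will show that an exact solution of this form exists. From Eq.~(\ref{ab}), the sides are
\begin{align}
R_{AB}=r(1+\epsilon\delta_C)+O(\epsilon^2),\qquad
\delta_C=-\frac{\nu_C}{\eta}\Re(\xi\bar a_C\bar d_C).
\label{sides}
\end{align}
Since $\ell(a)=0$, they satisfy
\begin{align}
\cyc\nu_A\nu_B\delta_C=0 .
\label{constraint}
\end{align}
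Hence $r$ is a mass-weighted mean of the sides, and $L_0$ has no term linear in $\zeta$.

To first order, Eq.~(\ref{EOM}) reads
\begin{align}
\ddot x_A+\frac{x_A-X}{r^3}
=\epsilon u^2E\sum_{B\ne A}\nu_B\,(3\delta_C+S_{AB}+VD_{AB})(a_A-a_B).
\label{EOM1}
\end{align}
We apply $\ell$ to this equation. By Eq.~(\ref{kepler}), the left-hand side becomes $\epsilon u^3E(\xi''+2i\xi')$, where a prime denotes $d/d\theta$. On the right-hand side we need the sums
\begin{align}
\pr{F}\equiv\sum_A\sum_{B\ne A}d_A\nu_B(a_A-a_B)F_{AB}.
\label{bracket}
\end{align}
Appendix A shows that
\begin{gather}
\pr{1}=\pr{\bar\alpha}=\pr{|\alpha|^2}=0,\qquad
\pr{\nu_A}=-\pr{\nu_C}=-\pr{\alpha}=\pr{\alpha^2}=i\sqrt3\,\lambda,\notag\\
\pr{\bar\alpha^2}=-i\sqrt3\,\eta\bar\kappa,\qquad
\pr{\delta_C}=\tfrac12(\xi+\kappa\bar\xi).
\label{sums}
\end{gather}
All terms of Eq.~(\ref{SD}) that are common to the bodies drop out, and with them the parameter $\gamma$. Setting $\xi=i\sqrt3\,\chi$, we obtain
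\begin{align}
u\,(\chi''+2i\chi')-\frac32(\chi-\kappa\bar\chi)=\rho,\qquad
\rho\equiv-\lambda\Big[v^2+\Big(2\beta-\frac74\Big)u+\frac{V^2}{8}\Big]-\frac38\eta\bar\kappa\bar V^2 .
\label{shape}
\end{align}
For $\rho=0$, this is the essential part of the Newtonian variational equation \cite{Roberts,MeyerSchmidt}. The source is a trigonometric polynomial $\rho=\sum_{|n|\le2}\rho_nE^n$, with
\begin{gather}
\rho_2=\frac38e^2\eta\bar\kappa,\qquad
\rho_1=e\Big[\frac34\eta\bar\kappa-\Big(\beta+\frac18\Big)\lambda\Big],\qquad
\rho_0=\frac38\eta\bar\kappa-\Big(2\beta-\frac78+e^2\Big)\lambda,\notag\\
\rho_{-1}=-e\Big(\beta-\frac18\Big)\lambda,\qquad
\rho_{-2}=\frac18e^2\lambda .
\label{rho}
\end{gather}

\subsection{Solution for the distortion}

Let $\chi=\sum_n\chi_nE^n$. The Fourier coefficients of $\chi''+2i\chi'$ are $G_n\equiv-n(n+2)\chi_n$, and Eq.~(\ref{shape}) becomes
\begin{align}
G_n+\frac e2(G_{n-1}+G_{n+1})-\frac32(\chi_n-\kappa\bar\chi_{-n})=\rho_n .
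\label{Fourier}
\end{align}
Here $\bar\chi_{-n}$ is the conjugate of $\chi_{-n}$. The key point is that $G_0=G_{-2}=0$. Because of this, the harmonics with $|n|\ge3$ are coupled to the lower ones only through $\chi_2$.

Let us begin with these high harmonics. For $n\ge2$ put $F_n\equiv(-1)^nn(n+2)\chi_n$ and $H_n\equiv(-1)^nn(n-2)\bar\chi_{-n}$, so that $H_2=0$. With $\mu_n^\pm\equiv3/[2n(n\pm2)]$, the equations for $|n|\ge3$ are
\begin{align}
(1+\mu_n^+)F_n&=\frac e2(F_{n-1}+F_{n+1})+\kappa\mu_n^-H_n,\notag\\
(1+\mu_n^-)H_n&=\frac e2(H_{n-1}+H_{n+1})+\bar\kappa\mu_n^+F_n\qquad(n\ge3).
\label{tail}
\end{align}
We regard them as a fixed-point problem for the sequences on the left, in the norm
\begin{align}
\sum_{n\ge3}\big[(1+\mu_n^+)|F_n|+(1+\mu_n^-)|H_n|\big].
\end{align}
This norm is finite for every periodic solution, since such a solution is smooth. The linear part of the map yields a sequence of norm at most $\sum_{n\ge3}[(e+\mu_n^+)|F_n|+(e+\mu_n^-)|H_n|]$. As $\mu_n^\pm\le1/2$, the map is a contraction with ratio at most $(1+2e)/3<1$.

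The high harmonics are therefore determined uniquely by $Q\equiv F_2=8\chi_2$. They are
\begin{align}
\chi_n=\frac{(-1)^nQf_n}{n(n+2)}\quad(n\ge2),\qquad
\chi_{-n}=\frac{(-1)^n\kappa\bar Qg_n}{n(n-2)}\quad(n\ge3).
\label{high}
\end{align}
The real numbers $f_n$ and $g_n$ depend only on $\eta$ and $e$. They are the summable solution of
\begin{align}
(1+\mu_n^+)f_n&=\frac e2(f_{n-1}+f_{n+1})+(1-3\eta)\mu_n^-g_n,\notag\\
(1+\mu_n^-)g_n&=\frac e2(g_{n-1}+g_{n+1})+\mu_n^+f_n\qquad(n\ge3),
\label{fg}
\end{align}
with $f_2=1$ and $g_2=0$. The same contraction estimate holds for Eq.~(\ref{fg}), and no coefficient is negative. Iteration from zero thus converges monotonically, which shows that $g_n\ge0$ and $f_n>0$.

Next we bound these numbers. Adding the two lines of Eq.~(\ref{fg}), we see that $s_n\equiv f_n+g_n$ obeys $s_n\le(e/2)(s_{n-1}+s_{n+1})$. Let
\begin{align}
q\equiv\frac{1-\sqrt{1-e^2}}{e}<1,
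\end{align}
which solves $(e/2)(q+1/q)=1$. The difference $s_n-q^{n-2}$ obeys the same inequality and vanishes at $n=2$ and at infinity. It cannot have a positive maximum, because $e<1$. Hence
\begin{align}
0<f_n+g_n\le q^{\,n-2}.
\label{decay}
\end{align}

It remains to solve the five equations with $|n|\le2$. Those for $n=2,1,-1,-2$ are
\begin{align}
-\tfrac{19}{2}\chi_2-\tfrac32e\chi_1-\tfrac{15}{2}e\chi_3+\tfrac32\kappa\bar\chi_{-2}&=\rho_2,\label{n2}\\
-\tfrac92\chi_1-4e\chi_2+\tfrac32\kappa\bar\chi_{-1}&=\rho_1,\label{n1}\\
-\tfrac12\chi_{-1}+\tfrac32\kappa\bar\chi_1&=\rho_{-1},\label{nm1}\\
-\tfrac32\chi_{-2}+\tfrac12e\chi_{-1}-\tfrac32e\chi_{-3}+\tfrac32\kappa\bar\chi_2&=\rho_{-2}.\label{nm2}
\end{align}
To Eq.~(\ref{n2}) we add $\kappa$ times the conjugate of Eq.~(\ref{nm2}), and we subtract $e/3$ times Eq.~(\ref{n1}). This removes $\chi_{\pm1}$ and $\chi_{-2}$. Using Eqs.~(\ref{kl}), (\ref{rho}) and (\ref{high}), we find
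\begin{align}
-\Delta\,Q=\rho_2+\kappa\bar\rho_{-2}-\frac e3\rho_1=\frac{(4\beta-1)\lambda e^2}{12},
\end{align}
where
\begin{align}
\Delta\equiv1+\frac{9\eta}{16}-\frac{e^2}{6}-\frac e2\big[f_3+(1-3\eta)g_3\big].
\end{align}
A resonance would correspond to $\Delta=0$. But Eq.~(\ref{decay}) gives $\Delta>1-e^2/6-eq/2>1/3$ for all masses and eccentricities. Therefore
\begin{align}
Q=-\frac{(4\beta-1)\lambda e^2}{12\Delta},\qquad |Q|\le\frac14|4\beta-1|\,|\lambda| .
\label{Q}
\end{align}
Equations (\ref{n1})--(\ref{nm2}) and the equation for $n=0$ now give, in turn,
\begin{align}
\chi_1&=-\frac{e}{27\eta}\Big[(4\beta-1)\lambda+Q+\frac34(8\beta+1)\eta\bar\kappa\Big],\notag\\
\chi_{-1}&=3\kappa\bar\chi_1+\frac e4(8\beta-1)\lambda,\notag\\
\chi_{-2}&=\frac e3\chi_{-1}-e\chi_{-3}+\frac18\kappa\bar Q-\frac{e^2\lambda}{12},\notag\\
\chi_0&=\frac{W+\kappa\bar W}{3\eta},\qquad W\equiv\frac e3\chi_{-1}-e\chi_1-\frac23\rho_0 .
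\label{low}
\end{align}

We have thus found the unique periodic solution of Eq.~(\ref{shape}). It is given by Eqs.~(\ref{high}), (\ref{Q}) and (\ref{low}), and it converges geometrically by Eq.~(\ref{decay}). The distortion of the sides is
\begin{align}
\delta_C=\frac{\sqrt3\,\nu_C}{\eta}\Im(\chi\bar a_C\bar d_C).
\label{delta}
\end{align}

Since every $f_n$ is positive, the series terminates if and only if $Q=0$, that is, for equal masses or for $\beta=1/4$. In GR with unequal masses, all harmonics are present.

The same steps with $\rho=0$ give $\chi=0$. Hence the homogeneous equation has no nonzero $2\pi$-periodic solution. This nondegeneracy was first proved by Hu, Long and Sun by index theory (Theorem 1.1 of Ref.~\cite{HLS}).

\subsection{Existence and local uniqueness}

We now show, by Poincar\'e's continuation method \cite{MeyerHall}, that the expansion belongs to an exact solution.

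For small $\epsilon$, the Legendre transformation of $L$ is invertible near the Newtonian orbit. It gives a Hamiltonian that is analytic in the phase variables and in $\epsilon$, and is invariant under translations and rotations. We set the total momentum to zero, fix the angular momentum, and identify states that differ by a translation or a rotation. This leaves three degrees of freedom.

Next we fix the energy and take the section $\dot r=0$ near the periastron. It is transverse to the flow, because $\ddot r>0$ there for $e>0$. The section is four-dimensional, with $\zeta/z$ and its time derivative as coordinates. The return map is symplectic and analytic in $\epsilon$.

At $\epsilon=0$, the origin is a fixed point. Because $L_0$ has no term linear in $\zeta$, the derivative of the map at the origin is equivalent to the monodromy matrix of Eq.~(\ref{shape}) with $\rho=0$. By Section III\,B, unity is not an eigenvalue. The implicit function theorem then gives a unique nearby fixed point, which is analytic in $\epsilon$, the energy and the angular momentum.

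Thus, for any positive masses, any $\beta$ and $\gamma$, and any $0<e<1$, there is $\epsilon_0>0$ such that for $0\le\epsilon<\epsilon_0$ an exact solution exists with
\begin{align}
x_A(t+T)-x_B(t+T)=\exp(i\Theta)\,[x_A(t)-x_B(t)],
\label{relper}
\end{align}
where $T$ is the radial period and $\Theta=2\pi+O(\epsilon)$. Up to translations, rotations and a time shift, it is the only solution near Lagrange's orbit that has the given energy and angular momentum and repeats in this way after one radial period. The bound $\epsilon_0$ can be chosen uniformly on compact sets of the parameters.

The energy and angular momentum are regular functions of the Keplerian $P$ and $e$, and conversely, when $0<e<1$. We may therefore label the exact solutions by $P$ and $e$, defined so that the extreme values of $r$ are $1/(1\pm e)$ in our units. We define $\theta$ on them by $r=1/(1+e\cos\theta)$. The ratio $\zeta/z$ is periodic and analytic in $\epsilon$. Its first-order term must then be the solution of Section III\,B.

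The argument is unchanged if an analytic $O(\epsilon^2)$ term with the same symmetries is added to the Hamiltonian.

\subsection{Periastron shift}

Let $z=r\exp(i\phi)$. Both $\zeta$ and $\dot X$ are $O(\epsilon)$, and they enter $L_0$ quadratically. They therefore affect the equation for $z$ only at $O(\epsilon^2)$, and we may substitute $x_A=za_A$ into $L$. Appendix B gives
\begin{align}
\frac L\eta=\frac{v^2}{2}+u+\epsilon\big[c_1v^4+u(c_2v^2+c_3\dot r^2)+c_4u^2\big],
\label{Lred}
\end{align}
with
\begin{align}
c_1=\frac{1-3\eta+3\sigma}{8},\qquad
c_2=\frac{2\gamma+1+\eta}{2}-\frac{9\sigma}{8},\qquad
c_3=\frac\eta2,\qquad
c_4=-\Big(\beta-\frac12\Big)(1+3\sigma).
\label{ci}
\end{align}
This has the form of the PN two-body Lagrangian, and its orbit is of the type found by Damour and Deruelle \cite{DD}. The first integrals are
\begin{align}
h&=r^2\dot\phi\,[1+\epsilon(4c_1v^2+2c_2u)],\notag\\
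\mathcal E&=\frac{v^2}{2}-u+\epsilon\big[3c_1v^4+u(c_2v^2+c_3\dot r^2)-c_4u^2\big].
\end{align}
Inserting them into the identity $(du/d\phi)^2+u^2=v^2/(r^2\dot\phi)^2$, we obtain to first order
\begin{align}
(1+2\epsilon c_3u)\Big(\frac{du}{d\phi}\Big)^2
=-u^2+\frac{2}{h^2}\Big\{\mathcal E+u+\epsilon\big[4c_1(\mathcal E+u)^2+2c_2u(\mathcal E+u)+c_4u^2\big]\Big\}.
\label{orbit}
\end{align}
The right-hand side is quadratic in $u$ with roots $1\pm e$, and $h=1+O(\epsilon)$. It therefore equals $(1-2\epsilon k_0)[e^2-(u-1)^2]$, where $k_0\equiv4c_1+2c_2+c_4$. With $u=1+e\cos\theta$, this gives $d\phi/d\theta=1+\epsilon(k_0+c_3u)$, or
\begin{align}
\phi=(1+\epsilon k)\theta+\frac{\epsilon\eta}{2}\,e\sin\theta,\qquad
k\equiv4c_1+2c_2+c_3+c_4 .
\label{phi}
\end{align}
The term linear in $u$ in Eq.~(\ref{orbit}) fixes $h$, with $\mathcal E=-(1-e^2)/2$ at the leading order. We find
\begin{align}
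r^2\dot\phi=1+\epsilon\Big[k_0+\Big(2c_1-\frac{c_2}{2}\Big)(1-e^2)-(8c_1+2c_2)u\Big].
\label{areal}
\end{align}
Equations (\ref{delta}), (\ref{phi}) and (\ref{areal}) specify the relative motion completely at the PPN order.

From Eqs.~(\ref{ci}) and (\ref{phi}), the periastron shift per radial period is
\begin{align}
\Theta-2\pi=\frac{2\pi M}{P}\,k+O(\epsilon^2),\qquad
k=2+2\gamma-\beta-\frac34(4\beta-1)\frac{\nu_1\nu_2\nu_3}{\nu_1\nu_2+\nu_2\nu_3+\nu_3\nu_1}.
\label{shift}
\end{align}
The factor $M/P$ may be replaced by the invariant $(\eta M^2/J)^2$, where $J$ is the total angular momentum. The three-body term depends on $\beta$ but on neither $\gamma$ nor $e$. In GR, Eq.~(\ref{shift}) becomes
\begin{align}
\Theta-2\pi=\frac{6\pi M}{P}\Big(1-\frac34\sigma\Big)+O(\epsilon^2).
\label{shiftGR}
\end{align}
The third body always reduces the shift at given $M/P$. The largest reduction is by one twelfth, for equal masses.

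\subsection{Comparison with earlier results}

For $\nu_3\to0$, Eq.~(\ref{shift}) gives $k=2+2\gamma-\beta$, which is the binary value \cite{Will,Poisson}. This is necessary, because a massless body cannot change the motion of the other two.

For $e\to0$, Eq.~(\ref{delta}) gives
\begin{align}
\delta_3-\delta_2=\frac{1}{24}(\nu_2-\nu_3)(16\beta-1-9\nu_1),
\end{align}
which is the circular distortion of Ref.~\cite{NA1}.

A further check comes from the stability analysis of the circular solution in GR \cite{Yamada2015,YamadaTsuchiya}. In units of the Newtonian frequency, the orbital frequency found there is $1-(29-14\eta)\epsilon/16$, and the radial one is $1-(77-14\eta-36\sigma)\epsilon/16$. Their ratio is $1+(3-9\sigma/4)\epsilon$. The circular GR limit of Eq.~(\ref{shift}) is thus implicit in those papers, and it agrees with Eq.~(\ref{shiftGR}).

On the other hand, our results differ from those of Ref.~\cite{NA2}. In GR with $\nu_3\to0$, their Eq.~(13) gives a shift per period of $(31/6+2\eta)\pi M/P$ instead of $6\pi M/P$. Their distortion, Eq.~(9), has only the harmonics $|n|\le2$, which Section III\,B excludes for unequal masses and $\beta\ne1/4$. The choice of gauge does not matter here, because $\chi$ is determined by the differences $\delta_A-\delta_B$.

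The left-hand side of their Eq.~(6) assigns the same dilation and angular velocity to every body. It therefore lacks the derivatives of the distortion that form the first term of our Eq.~(\ref{shape}). These vanish for circular motion, which explains why the circular limit of their distortion is correct.

\subsection{Extension to $N$ bodies}

Let $a_A$ now denote any planar central configuration of $N$ bodies, with $s_{AB}\equiv|a_A-a_B|$. We normalize it by
\begin{align}
\sum_{B\ne A}\frac{\nu_B(a_A-a_B)}{s_{AB}^3}=a_A ,
\end{align}
so that $x_A=za_A$ is a Newtonian solution for the Kepler orbit (\ref{kepler}). Again $L_0$ has no term linear in the displacements orthogonal to $a$ and to the translations.

We assume that the Newtonian variational equation for these displacements has no nonzero solution with the Kepler period. This was proved above for the triangle, but it is a hypothesis in general. Under it, Section III\,C applies and gives a solution with the property (\ref{relper}).

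The reduced Lagrangian has the form (\ref{Lred}), with $\eta$ replaced by $I\equiv\sum_A\nu_A|a_A|^2$ and with one more term $\epsilon c_5\dot r\dot\phi$. The substitution $(t,\phi)\to(-t,-\phi)$ reverses the sign of $c_5$ and leaves $\Theta$ unchanged. Hence $c_5$ does not contribute to $\Theta$ at first order, and $k=4c_1+2c_2+c_3+c_4$ as before. From Appendix B we obtain
\begin{align}
k=\frac1I\bigg\{\sum_A\nu_A\Big[\frac12|a_A|^4-\frac34|a_A|^2\hat U_A-\Big(\beta-\frac12\Big)\hat U_A^2\Big]
+\Big(2\gamma+\frac74\Big)\sum_{A<B}\nu_A\nu_Bs_{AB}\bigg\},
\label{kN}
\end{align}
where $\hat U_A\equiv\sum_{B\ne A}\nu_B/s_{AB}$. The shift per period is $2\pi kM/P$, where $P$ is the semi-latus rectum of $z$. Subject to the hypothesis above, this includes Euler's collinear configuration.

\section{Linear stability}

We return to the triangle. By reflection in the orbital plane, the perturbations in the plane decouple from those normal to it. Perturbations that change the energy, the momentum or the magnitude of the angular momentum lead to a neighboring or uniformly moving solution. As usual, we hold these quantities fixed.

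\subsection{Perturbations in the orbital plane}

The Newtonian monodromy matrix of Eq.~(\ref{shape}) depends, up to conjugation, only on $\eta$ and $e$. Theorem 1.2 of Ref.~\cite{HLS} provides three curves $0<\eta_s(e)\le\eta_m(e)\le\eta_k(e)<1/3$ with the following properties. For
\begin{align}
0<\eta<\eta_s(e)\qquad\text{or}\qquad\eta_m(e)<\eta<\eta_k(e),
\label{region}
\end{align}
the matrix is strongly stable, meaning that every nearby symplectic matrix is diagonalizable with eigenvalues on the unit circle. For $\eta_s<\eta<\eta_m$ and for $\eta>\eta_k$, it has an eigenvalue outside the unit circle. At $e=0$ one has $\eta_s=\eta_m=1/36$ and $\eta_k=1/27$. The global form of the curves is given in Refs.~\cite{WangZhou,HuWu}.

The linearized return map of Section III\,C is symplectic, and it tends to this matrix as $\epsilon\to0$. For any $(\eta,e)$ off the three curves and sufficiently small $\epsilon$, the PPN solution is therefore linearly stable in the plane if and only if Eq.~(\ref{region}) holds.

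\subsection{Perturbations normal to the orbital plane}

No such continuity argument is available in the normal direction. In Newtonian gravity all four multipliers equal unity, so that the PPN terms decide the stability.

Let $Z_A$ be the heights above the plane, taken modulo a common constant. The scalars in Eq.~(\ref{EOM}) do not change at first order in $Z_A$, and the last sum again cancels. We obtain
\begin{align}
\ddot Z+\frac{Z}{r^3}=\epsilon u^2(u\,\mathsf SZ+\mathsf D\dot Z)+O(\epsilon^2),
\label{vertical}
\end{align}
where
\begin{align}
(\mathsf Sy)_A\equiv\sum_{B\ne A}\nu_B(3\delta_C+S_{AB})(y_A-y_B),\qquad
(\mathsf Dy)_A\equiv\sum_{B\ne A}\nu_BD_{AB}(y_A-y_B).
\end{align}
These are real operators on the two-dimensional space of relative displacements, whose complexification has the basis $a,b$. The same operators appear in the planar equation (\ref{EOM1}), and this allows us to find what we need without computing their entries.

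We write the equation for $z$ as
\begin{align}
\ddot z+\frac{z}{r^3}=\epsilon u^2E(S_0+VD_0)
\end{align}
with real $S_0$ and $D_0$, which is possible because $\Im V=u\ne0$. It implies $d(r^2\dot\phi)/dt=\epsilon u^2D_0$, so that Eq.~(\ref{areal}) gives $D_0=(8c_1+2c_2)p$. Define
\begin{align}
\mathsf N\equiv\frac1u\big[\mathsf S-S_0+V(\mathsf D-D_0)\big],\qquad
\Gamma\equiv\xi''+2i\xi'=i\sqrt3\sum_nG_nE^n .
\end{align}
Equation (\ref{EOM1}) then states that
\begin{align}
\mathsf Na=\Gamma b .
\label{Na}
\end{align}
Since $\mathsf S$ and $\mathsf D$ are real, $\mathsf N-\bar{\mathsf N}=2i(\mathsf D-D_0)$. The conjugate of Eq.~(\ref{Na}) thus gives $\mathsf N\bar a=\bar\Gamma\bar b+2i(\mathsf D-D_0)\bar a$. Appendix A shows that $\bar a=(\bar\lambda/\eta)a+i\sqrt3\,b$, and hence
\begin{align}
i\sqrt3\,\mathsf Nb=\bar\Gamma\bar b-\frac{\bar\lambda}{\eta}\Gamma b+2i(\mathsf D-D_0)\bar a .
\label{Nb}
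\end{align}

Let $\langle\cdot\rangle$ denote the average over $\theta$. From $G_0=G_{-2}=0$ and $G_2=-Q$, we have $\langle\Gamma\rangle=\langle E^2\Gamma\rangle=0$ and $\langle E^2\bar\Gamma\rangle=i\sqrt3\,\bar Q$. The operator $\mathsf D-D_0$ contains only the harmonics $|n|\le1$, and $\langle D_0\rangle=0$.

By Eqs.~(\ref{SD}) and (\ref{alpha}), $\langle D_{AB}\rangle(\bar a_A-\bar a_B)=-(\sqrt3/2)\nu_C\bar d_C$ for both orders of $A$ and $B$. It follows that
\begin{align}
\ell(\langle\mathsf D\rangle\bar a)=-\frac{\sqrt3}{2}(\omega+\omega^2)\,\eta=\frac{\sqrt3}{2}\eta .
\end{align}
Equations (\ref{Na}) and (\ref{Nb}) now yield
\begin{align}
\langle\mathsf N\rangle a=\langle E^2\mathsf N\rangle a=0,\qquad
\ell(\langle\mathsf N\rangle b)=\eta,\qquad
\langle E^2\mathsf N\rangle b=\bar Q\bar b .
\label{averages}
\end{align}

We solve Eq.~(\ref{vertical}) by variation of constants. Put $Z=zy+\bar z\bar y$ and $\dot Z=\dot zy+\dot{\bar z}\bar y$, where $y$ is a complex relative displacement. Using $\bar z\dot z-z\dot{\bar z}=2i+O(\epsilon)$, we find over one period
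\begin{align}
y'=\frac{\epsilon}{2i}\big(\mathsf Ny+E^{-2}\,\overline{\mathsf Ny}\big)+O(\epsilon^2).
\end{align}
During this period $z$ acquires the factor $\exp(i\Theta)=1+2\pi i\epsilon k+O(\epsilon^2)$. The monodromy map is therefore
\begin{align}
y\mapsto y+2\pi i\epsilon\Big[ky-\frac12\langle\mathsf N\rangle y-\frac12\overline{\langle E^2\mathsf N\rangle y}\Big]+O(\epsilon^2).
\label{mono}
\end{align}

Tilting the whole orbit gives exact solutions of the linearized equation. They fill an invariant real plane, within $O(\epsilon)$ of the complex multiples of $a$, and their multipliers are $\exp(\pm i\Theta)$. This plane is symplectic, so it has an invariant complement.

The map $\mathsf M$ on the complement is equivalent to the quotient of Eq.~(\ref{mono}) by the tilts. In the coordinate $m=\ell(y)$, Eq.~(\ref{averages}) gives
\begin{align}
\mathsf M:\quad m\mapsto m+2\pi i\epsilon\Big[\Big(k-\frac\eta2\Big)m-\frac Q2\,\bar m\Big]+O(\epsilon^2).
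\end{align}
The exact linearized system is Hamiltonian, so $\det\mathsf M=1$ exactly. Hence
\begin{align}
2-\mathop{\rm tr}\mathsf M=\det(\mathsf M-1)=4\pi^2\epsilon^2k_\perp^2+O(\epsilon^3),
\end{align}
where
\begin{align}
k_\perp^2\equiv\Big(k-\frac\eta2\Big)^2-\frac{(4\beta-1)^2(\eta^2-3w)\,e^4}{576\,\Delta^2}.
\label{kperp}
\end{align}

If $k_\perp^2>0$ and $\epsilon$ is small, the two remaining multipliers are distinct and lie exactly on the unit circle, at the angles $\pm2\pi\epsilon k_\perp+O(\epsilon^2)$. All normal perturbations are then bounded. If $k_\perp^2<0$, the multipliers are real and the solution is unstable. The negative term in Eq.~(\ref{kperp}) equals $-|Q|^2/4$. It describes a parametric resonance, driven by the second harmonic of the distortion, that is absent for circular motion.

For $e\to0$ and $k>\eta/2$, the ratio of this mode's frequency to the orbital frequency is $1-\epsilon\eta/2$, independently of $\beta$ and $\gamma$. This agrees with the GR result of Yamada and Tsuchiya \cite{YamadaTsuchiya}.

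Finally, we use $\sigma\le1/9$, $|\lambda|\le\eta\le1/3$ and Eq.~(\ref{Q}). They give
\begin{align}
k-\frac\eta2-\frac{|Q|}{2}\ge2+2\gamma-\beta-\frac16-\frac{|4\beta-1|}{8}.
\end{align}
If the right-hand side is positive, then $k_\perp^2>0$ for all masses and all eccentricities. In GR it equals $59/24$. In GR and in all nearby PPN theories, the solution is therefore linearly stable in three dimensions at each point of the region (\ref{region}), once $\epsilon$ is sufficiently small.

\section{Conclusion}

We proved that Lagrange's elliptic orbit has a locally unique PPN continuation for all positive masses and all $0<e<1$. The distortion of the triangle is given by Eqs.~(\ref{high}), (\ref{Q}), (\ref{low}) and (\ref{delta}). It is independent of $\gamma$, as noted in Ref.~\cite{NA2}, but it generally contains infinitely many harmonics.

The periastron shift is given by Eq.~(\ref{shift}), which replaces the formula of Ref.~\cite{NA2}. It has the correct binary limit, and Eq.~(\ref{kN}) extends it to $N$ bodies under a nondegeneracy hypothesis.

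We also obtained the out-of-plane multipliers for arbitrary eccentricity. In GR they lie on the unit circle for all masses. Away from the Newtonian boundary curves, the linear stability in a weak field is thus decided by the Newtonian planar diagram.

These results concern the conservative dynamics, and we have not estimated the threshold $\epsilon_0$. The PPN displacement of the boundary curves for $e>0$ and the effect of radiation reaction remain to be studied.

\appendix

\section{Sums over the triangle}

For cyclic $(A,B,C)$ we have $d_B=\omega d_A$, $d_Ad_C=\bar d_B$ and $d_A^2=\bar d_A$. Collecting the two terms with the same $B$ in Eq.~(\ref{bracket}), we obtain
\begin{align}
\pr{F}=\cyc\nu_B\bar d_B(F_{AB}-F_{CB}).
\end{align}
This gives $\pr{1}=0$ and $\pr{\nu_C}=-\pr{\nu_A}$. Equation (\ref{alpha}) implies $\alpha_{CB}=-\omega^2\alpha_{AB}$, and hence $\pr{|\alpha|^2}=0$.

Shifting the cyclic labels and using $w\sum_A\bar d_A=0$, we find
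\begin{gather}
\cyc\nu_B\bar d_B\,\nu_A=\omega\lambda,\qquad
\cyc\nu_B\bar d_B\,\nu_C=\omega^2\lambda,\notag\\
\cyc\nu_B\bar d_B(\nu_A^2+\omega^2\nu_C^2)=\omega\cyc\nu_A\nu_B(1-\nu_C)\bar d_C=\omega\lambda,\notag\\
\cyc\nu_B\bar d_B(\nu_A^2+\omega\nu_C^2)=\omega^2\cyc\nu_A\nu_B(\bar\kappa-\nu_C\bar d_C)=\omega^2\eta\bar\kappa .
\end{gather}
It follows that
\begin{gather}
\pr{\nu_A}=(\omega-\omega^2)\lambda,\qquad
\pr{\alpha}=(1+\omega^2)(1-\omega)\lambda,\qquad
\pr{\bar\alpha}=(1+\omega)(-\omega+\omega^4)\lambda,\notag\\
\pr{\alpha^2}=(1-\omega)\omega\lambda,\qquad
\pr{\bar\alpha^2}=(1-\omega^2)\omega^2\eta\bar\kappa .
\end{gather}
With $\omega-\omega^2=i\sqrt3$, these are the values in Eq.~(\ref{sums}).

For the distortion, we use $a_Cd_C=\nu_A\bar d_A-\nu_B\bar d_B$ and Eq.~(\ref{sides}) to get
\begin{align}
\pr{\delta_C}=-\sum_Ca_Cd_C\delta_C
=\frac{1}{2\eta}\Big[\xi\sum_C\nu_C|a_C|^2+\bar\xi\sum_C\nu_C(a_Cd_C)^2\Big].
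\end{align}
The first sum is $\eta$. The second is $\cyc\nu_A^2(\nu_B+\nu_C)d_A=\cyc(\eta\nu_A-w)d_A=\eta\kappa$. This completes Eq.~(\ref{sums}).

Finally, $\sum_A\nu_A\bar a_A^2=\cyc\nu_A\nu_B\bar d_C^{\,2}=\bar\lambda$ and $\ell(\bar a)=\cyc(\omega\nu_A-\omega^2\nu_B)=i\sqrt3$. The decomposition (\ref{decomp}) of $\bar a$ is therefore $\bar a=(\bar\lambda/\eta)a+i\sqrt3\,b$.

\section{Reduced Lagrangian}

Consider $x_A=za_A$ for any number of bodies. Let $\pi_{AB}\equiv\Re(a_A\bar a_B)$ and $\tau_{AB}\equiv\Im(\bar a_Aa_B)/s_{AB}$. Then $\bm v_A\cdot\bm v_B=\pi_{AB}v^2$. Resolving the velocities along $\bm n_{AB}$ and using $r^2\dot\phi^2=v^2-\dot r^2$, we also have
\begin{align}
(\bm n_{AB}\cdot\bm v_A)(\bm n_{AB}\cdot\bm v_B)
=\tau_{AB}^2v^2+(\pi_{AB}-2\tau_{AB}^2)\dot r^2
-\frac{\tau_{AB}(|a_A|^2-|a_B|^2)}{s_{AB}}\,r\dot r\dot\phi .
\end{align}
Equation (\ref{Lag}) gives
\begin{align}
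Ic_1&=\frac18\sum_A\nu_A|a_A|^4,\notag\\
Ic_2&=\Big(\gamma+\frac12\Big)\sum_A\nu_A|a_A|^2\hat U_A
-\frac12\sum_{A<B}\frac{\nu_A\nu_B}{s_{AB}}\big[(4\gamma+3)\pi_{AB}+\tau_{AB}^2\big],\notag\\
Ic_3&=-\frac12\sum_{A<B}\frac{\nu_A\nu_B}{s_{AB}}(\pi_{AB}-2\tau_{AB}^2),\notag\\
Ic_4&=-\Big(\beta-\frac12\Big)\sum_A\nu_A\hat U_A^2,\notag\\
Ic_5&=\frac12\sum_{A<B}\frac{\nu_A\nu_B}{s_{AB}^2}\,\tau_{AB}(|a_A|^2-|a_B|^2).
\end{align}
The terms in $\tau_{AB}^2$ cancel in $2c_2+c_3$. Substituting $2\pi_{AB}=|a_A|^2+|a_B|^2-s_{AB}^2$, we obtain Eq.~(\ref{kN}).

For the triangle, $I=\eta$, $s_{AB}=1$ and $\hat U_A=1-\nu_A$, and $\tau_{AB}=\sqrt3\,\nu_C/2$ for cyclic $(A,B,C)$. From Eq.~(\ref{ab}) and the power sums $\sum_A\nu_A^2=1-2\eta$ and $\sum_A\nu_A^3=1-3\eta+3w$, we find
\begin{gather}
\sum_A\nu_A|a_A|^4=\eta-3\eta^2+3w,\qquad
\sum_A\nu_A|a_A|^2\hat U_A=\eta-2\eta^2+3w,\qquad
\sum_A\nu_A\hat U_A^2=\eta+3w,\notag\\
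\cyc\nu_A\nu_B\pi_{AB}=-\eta^2+\frac32w,\qquad
\cyc\nu_A\nu_B\tau_{AB}^2=\frac34w .
\end{gather}
These give Eq.~(\ref{ci}). The coefficient $c_5$ is proportional to $w\cyc(\nu_B-\nu_A)$ and vanishes.

\end{document}
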